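\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\wt}{\widetilde}
\newcommand{\dto}{\downarrow}
\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\todr}{\stackrel{\mathrm{D}}{\longrightarrow}}
\newcommand{\topr}{\stackrel{\mathrm{P}}{\longrightarrow}}
\newcommand{\eqdr}{\stackrel{\mathrm{D}}{=}}

\begin{document}

\title{A Short Proof of Tightness and Convergence to Normality for Trimmed L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Remove from a L\'evy process $X_t$ a fixed number of its largest jumps up to time $t$, ranked either by modulus or separately for each sign. Fan proved that, after centering and norming, the trimmed process is tight, or has a normal or degenerate limit as $t\dto0$, exactly when the untrimmed process has the same property. We derive both results from one non-asymptotic inequality, which bounds the tail of the L\'evy measure by the tail probability of the trimmed process. The inequality is proved by inserting extra jumps and using their exchangeability. The proof needs no representation formula, no subsequences and no limit theory for infinitely divisible laws. It places no condition on the L\'evy measure and is equally valid at large times.
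\end{abstract}

\section{Introduction}

A L\'evy process is \emph{lightly trimmed} when a fixed number of its largest jumps are subtracted from it. If the process is asymptotically normal, these jumps are negligible and trimming does not change the limit. The converse is less clear, since trimming might conceal the very jumps that prevent a normal limit.

The question was first studied for random walks. Maller \cite{mal82} proved the converse for continuous symmetric increments, and Mori \cite{mori84} removed these restrictions. Kesten \cite{kesten93} then showed that lightly trimmed and untrimmed sums converge in distribution together, whatever the limit. For L\'evy processes at small times, the domain of attraction of the normal law was described by Doney and Maller \cite{dm02}. Fan \cite{fan17} proved that light trimming affects neither tightness nor convergence to a normal or degenerate law, and treated the remaining limits in \cite{fan15}.

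The argument in \cite{fan17}, which is modelled on Mori's, is the only one we know for these results. It starts from the representation of Buchmann, Fan and Maller \cite{bfm16}, in which the trimmed process is a gamma mixture of truncated processes with Poisson corrections for ties. Symmetrisation and a maximal inequality give tightness. The truncated processes and the corrections are then shown to converge along subsequences. Finally, a theorem on the tails of infinitely divisible laws \cite[Theorem 26.1]{sato99}, together with Egorov's theorem, forces the limiting L\'evy measure to vanish.

In this paper we give a direct proof of the two main theorems of \cite{fan17}. We keep the principle behind Fan's last step, that jumps produce tails of order at least $e^{-cz\log z}$, which are heavier than normal tails. For infinitely divisible laws this is classical (see Ruegg \cite{ruegg70}, Horn \cite{horn72} and Steutel \cite{steutel74}), as is the device of bounding a tail from below by forcing many jumps to occur. Our contribution is to prove such a bound for the trimmed process itself, at a fixed time and with constants that do not depend on the process. The other steps are then unnecessary. None of the results just mentioned is used below.

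\section{Main Results}\label{sect:main}

Let $(X_t)_{t\ge0}$ be any real L\'evy process, with L\'evy measure $\Pi$. For $y>0$ put
\[
\pibar^+(y)=\Pi\big((y,\infty)\big),\qquad
\pibar^-(y)=\Pi\big((-\infty,-y)\big),\qquad
\pibar(y)=\pibar^+(y)+\pibar^-(y).
\]
As in \cite{bfm16,fan17}, ties between jumps are broken uniformly at random. To do this, give the jumps in $(0,t]$ independent labels, uniform on $(0,1)$. One jump \emph{outranks} another if it has the larger modulus, or the same modulus and the smaller label. Each jump is outranked by only finitely many others, so we can form three lists in order of rank: the positive jumps, the negative jumps, and all jumps.

Write $\Delta X_t^{(j),+}$ and $\Delta X_t^{(j),-}$ for the moduli of the $j$th entries of the first two lists, and $\wt{\Delta X}_t^{(j)}$ for the $j$th entry of the third. A missing entry counts as $0$. For integers $r,s\ge0$, the asymmetrically trimmed and modulus trimmed processes are
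\[
{}^{(r,s)}X_t=X_t-\sum_{j=1}^r\Delta X_t^{(j),+}+\sum_{j=1}^s\Delta X_t^{(j),-},
\qquad
{}^{(r)}\wt X_t=X_t-\sum_{j=1}^r\wt{\Delta X}_t^{(j)}.
\]
These include one-sided trimming ($r=0$ or $s=0$) and the process $X_t={}^{(0,0)}X_t$ itself. Given non-random $a_t\in\R$ and $b_t>0$, let
\[
S_t=\frac{X_t-a_t}{b_t},\qquad
{}^{(r,s)}S_t=\frac{{}^{(r,s)}X_t-a_t}{b_t},\qquad
{}^{(r)}\wt S_t=\frac{{}^{(r)}\wt X_t-a_t}{b_t}.
\]
A family $(Z_t)$ is \emph{tight at $0$} if $\lim_{x\to\infty}\limsup_{t\dto0}P(|Z_t|>x)=0$.

The next two theorems are those of Fan \cite{fan17}, stated without the assumption made there that $\Pi$ has infinite mass.

\begin{theorem}\label{thm:tight}
{\rm (a)} Suppose that ${}^{(r,s)}S_t$ or ${}^{(r)}\wt S_t$ is tight at $0$ for some $r,s\ge0$. Then
\begin{equation}\label{tightPi}
\lim_{x\to\infty}\limsup_{t\dto0}\,t\pibar(xb_t)=0.
\end{equation}
Moreover, $\Delta X_t^{(j),\pm}/b_t$ and $\wt{\Delta X}_t^{(j)}/b_t$ are tight at $0$ for all $j\ge1$, and $S_t$, ${}^{(j,k)}S_t$ and ${}^{(j)}\wt S_t$ are tight at $0$ for all $j,k\ge0$.

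{\rm (b)} For each $j\ge1$, tightness of $\wt{\Delta X}_t^{(j)}/b_t$ at $0$ is equivalent to \eqref{tightPi}. Tightness of $\Delta X_t^{(j),\pm}/b_t$ at $0$ is equivalent to \eqref{tightPi} with $\pibar^\pm$ in place of $\pibar$.
\end{theorem}

\begin{theorem}\label{thm:normal}
Let $W$ be a standard normal random variable or a constant. For any $r,s\ge0$ and any $a_t\in\R$, $b_t>0$, the following are equivalent as $t\dto0$:
\[
{\rm (i)}\ \ S_t\todr W;\qquad
{\rm (ii)}\ \ {}^{(r,s)}S_t\todr W;\qquad
{\rm (iii)}\ \ {}^{(r)}\wt S_t\todr W.
\]
\end{theorem}

\noindent\textbf{Outline of the Proof}

Let $q=\max(r,s)$. A jump that is outranked by $q$ jumps of its own sign is never trimmed, and its presence does not affect which other jumps are trimmed. Once $q$ large jumps are in place, further jumps ranked below them therefore pass through the trimming unchanged. Section \ref{sect:aug} expresses this as a coupling, and Section \ref{sect:ineq} turns the coupling into an inequality with a free integer parameter $n>q$. In Section \ref{sect:prf}, the choice $n=q+1$ gives Theorem \ref{thm:tight}, and letting $n\to\infty$ gives Theorem \ref{thm:normal}. Section \ref{sect:aux} records two extensions.

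\section{The Augmented Process}\label{sect:aug}

In this section and the next, $t>0$ and $r,s\ge0$ are fixed, $q=\max(r,s)$, and $T$ denotes either ${}^{(r,s)}X_t$ or ${}^{(r)}\wt X_t$.

We use two standard facts. First, by the L\'evy--It\^o decomposition \cite[Theorem 19.2]{sato99}, the jumps form a Poisson process, and $X_t$ is the sum of a constant, an independent Gaussian variable and a limit of compensated sums of the jumps. With their labels, the jumps in $(0,t]$ thus form a Poisson process of intensity $t\,\Pi(\rmd x)\,\rmd u$ on $(\R\setminus\{0\})\times(0,1)$. Second, the restrictions of a Poisson process to disjoint sets are independent, and a restriction of finite mass $\lambda$ can be realised as the first $N$ terms of an i.i.d.\ sequence, where $N$ is an independent Poisson$(\lambda)$ variable \cite[Chapters 3 and 5]{LP17}.

\begin{lemma}\label{lem:couple}
Let $y>0$ and $0<\lambda\le t\pibar^+(y)$. There are random variables $(T_k)_{k\ge0}$, and a Poisson$(\lambda)$ variable $N$ independent of them, such that $T\eqdr T_N$ and
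\begin{equation}\label{gap}
P\big(T_n-T_q>(n-q)y\big)\ge\binom nq^{-1}\qquad\text{for every integer } n>q.
\end{equation}
\end{lemma}

\begin{proof}
Call a jump \emph{selected} if it exceeds $y$ and its label is less than $\lambda/(t\pibar^+(y))$. The selected jumps form a Poisson process of mass $\lambda$. Let $X'$ be $X_t$ minus their sum, and let $\eta$ be the collection of unselected labelled jumps. By the facts above, we may realise the selected jumps as the first $N$ terms of an i.i.d.\ sequence $\xi_1,\xi_2,\dots$ of labelled jumps, all exceeding $y$, where $N$ is Poisson$(\lambda)$ and $N$, $(\xi_i)$ and $(X',\eta)$ are independent.

For $k\ge0$, let $D_k$ be the signed sum of the jumps that the trimming rule removes from $\eta\cup\{\xi_1,\dots,\xi_k\}$, and set
\[
T_k=X'+\xi_1+\dots+\xi_k-D_k.
\]
Then $T\eqdr T_N$, and $N$ is independent of $(T_k)$.

Let $E$ be the event that $\xi_1,\dots,\xi_q$ are the $q$ highest ranked among $\xi_1,\dots,\xi_n$. By exchangeability, $P(E)=\binom nq^{-1}$. On $E$, each of $\xi_{q+1},\dots,\xi_n$ is outranked by the $q$ positive jumps $\xi_1,\dots,\xi_q$. Adding $\xi_{q+1},\dots,\xi_n$ to $\eta\cup\{\xi_1,\dots,\xi_q\}$ therefore changes the first $q$ entries of none of the three lists. Hence, on $E$, we have $D_n=D_q$ and
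\[
T_n-T_q=\xi_{q+1}+\dots+\xi_n>(n-q)y. \qedhere
\]
\end{proof}

\section{Inequalities}\label{sect:ineq}

We begin with two immediate facts about the ordered jumps. Let $F_j(\mu)$ be the probability that a Poisson$(\mu)$ variable is at least $j$, where $j\ge1$. The function $F_j$ is continuous and strictly increasing, and $0\le F_j(\mu)\le\mu$. Counting the jumps beyond level $y>0$ gives
\begin{equation}\label{order}
P\big(\Delta X_t^{(j),\pm}>y\big)=F_j\big(t\pibar^\pm(y)\big),\qquad
P\big(|\wt{\Delta X}_t^{(j)}|>y\big)=F_j\big(t\pibar(y)\big).
\end{equation}
Also, since at most $r+s$ jumps are removed,
\begin{equation}\label{diff}
|T-X_t|\le(r+s)\,|\wt{\Delta X}_t^{(1)}|.
\end{equation}

The next inequality is the key to both theorems.

\begin{proposition}\label{prop:key}
For all $a\in\R$, $y>0$ and integers $n>q$,
\begin{equation}\label{key}
1\wedge t\pibar^\pm(y)\ \le\ 6n\,P\Big(|T-a|>\frac{(n-q)y}2\Big)^{1/n}.
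\end{equation}
\end{proposition}

\begin{proof}
Passing from $X$ to $-X$ interchanges $r$ and $s$ in asymmetrical trimming and leaves the modulus rule unchanged, so it suffices to treat $\pibar^+$. Put $\lambda=1\wedge t\pibar^+(y)$, which we may assume is positive, and $z=(n-q)y/2$. Take $N$ and $(T_k)$ from Lemma \ref{lem:couple}.

If $T_n-T_q>2z$, then $T_q$ or $T_n$ lies at distance more than $z$ from $a$. Also $P(N=q)\ge P(N=n)$, because $\lambda\le1$. By \eqref{gap},
\begin{align*}
P(|T-a|>z)
&\ge P(N=q)\,P(|T_q-a|>z)+P(N=n)\,P(|T_n-a|>z)\\
&\ge P(N=n)\,P(T_n-T_q>2z)\\
&\ge \frac{e^{-\lambda}\lambda^n}{n!}\binom nq^{-1}
\ \ge\ \Big(\frac{\lambda}{6n}\Big)^n.
\end{align*}
The last step uses $n!\le n^n$, $\binom nq\le2^n$ and $e^\lambda2^n\le6^n$.
\end{proof}

\section{Proof of Theorems}\label{sect:prf}

Let $Z_t$ be any one of $S_t$, ${}^{(r,s)}S_t$ and ${}^{(r)}\wt S_t$; in the first case take $q=0$. Proposition \ref{prop:key} with $a=a_t$ and $y=xb_t$ says that, for all $t,x>0$ and $n>q$,
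\begin{equation}\label{normed}
1\wedge t\pibar^\pm(xb_t)\ \le\ 6n\,P\Big(|Z_t|>\frac{(n-q)x}2\Big)^{1/n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Part (b) follows from \eqref{order}, because $F_j$ is continuous, strictly increasing and vanishes at $0$. For (a), suppose that $Z_t$ is tight at $0$. Take $n=q+1$ in \eqref{normed}, and let $t\dto0$ and then $x\to\infty$. This gives \eqref{tightPi}. By (b), all the normed ordered jumps are tight at $0$. By \eqref{diff}, any two of the trimmed or untrimmed normed processes differ by at most a constant multiple of $|\wt{\Delta X}_t^{(1)}|/b_t$, so all of them are tight at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Suppose that $Z_t\todr W$, and fix $x>0$. By \eqref{normed} and the portmanteau theorem, for every $n>q$,
\begin{equation}\label{limit}
\limsup_{t\dto0}\big(1\wedge t\pibar^\pm(xb_t)\big)
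\ \le\ 6n\,P\Big(|W|\ge\frac{(n-q)x}2\Big)^{1/n}.
\end{equation}
Whether $W$ is standard normal or constant, $P(|W|\ge z)\le e^{-z^2/2}$ for all large $z$. For large $n$, the right side of \eqref{limit} is thus at most
\[
6n\exp\Big(-\frac{(n-q)^2x^2}{8n}\Big),
\]
which tends to $0$ as $n\to\infty$. Hence $t\pibar(xb_t)\to0$ for every $x>0$, and \eqref{order} gives $\wt{\Delta X}_t^{(1)}/b_t\topr0$. By \eqref{diff}, each of $S_t$, ${}^{(r,s)}S_t$ and ${}^{(r)}\wt S_t$ differs from $Z_t$ by a term tending to $0$ in probability. So all three converge in distribution to $W$.
\end{proof}

\section{Related Results}\label{sect:aux}

Inequality \eqref{key} holds for every L\'evy process at every time, and the proofs above never use the fact that $t$ is small. They therefore also prove the following, which contains the result of \cite{fan17} on partial attraction to the normal law.

\begin{corollary}
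Theorems \ref{thm:tight} and \ref{thm:normal} remain true when the limit $t\dto0$ is replaced by $t\to\infty$, or is taken along any sequence of times $t_k>0$. In the last case the L\'evy process may also depend on $k$.
\end{corollary}

The limit law entered the proof only through its tail, and much less than Gaussian decay is needed.

\begin{corollary}\label{cor:light}
Suppose that ${}^{(r,s)}S_t$ or ${}^{(r)}\wt S_t$ converges in distribution as $t\dto0$ to a real random variable $W$ with
\[
\liminf_{z\to\infty}\frac{\log P(|W|\ge z)}{z\log z}=-\infty,
\]
where $\log0=-\infty$. Then $S_t\todr W$, and $W$ is normal or degenerate.
\end{corollary}

\begin{proof}
Choose $z_j\to\infty$ and $K_j\to\infty$ with $P(|W|\ge z_j)\le z_j^{-K_jz_j}$. Fix $x>0$ and put $n_j=q+\lceil2z_j/x\rceil$. For large $j$ we have $n_j\le3z_j/x$, so the right side of \eqref{limit} at $n=n_j$ is at most $(18/x)\,z_j^{1-K_jx/3}$, which tends to $0$. As in the proof of Theorem \ref{thm:normal}, it follows that $S_t\todr W$.

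A weak limit of infinitely divisible laws is infinitely divisible, so $W\eqdr Y_1$ for some L\'evy process $Y$ \cite[Sections 7 and 11]{sato99}. Apply \eqref{key} to $Y$, with $t=1$, $r=s=0$, $a=0$ and $y=x$. The same estimate shows that the L\'evy measure of $Y$ has no mass outside $[-x,x]$. Since $x>0$ is arbitrary, that measure is zero.
\end{proof}

\noindent\textbf{Concluding Remarks}

If $\Pi\ne0$, then \eqref{key} gives $P(|T-a|>z)\ge e^{-Cz\log z}$ for some finite $C$ and all large $z$. This order cannot be improved: for a Poisson process of unit rate, ${}^{(r,0)}X_1=(X_1-r)^+$ has tail $\exp\{-(1+o(1))z\log z\}$. The method works by showing that the trimmed jumps are negligible. It does not address the non-normal stable limits of \cite{kesten93,fan15}, for which those jumps are of the same order as the process.

\end{document}
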